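\documentclass[11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Di}{\mathsf{D}}
\newcommand{\Ho}{\mathsf{Ho}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The five-dimensional packing-covering record]
{A short proof of the five-dimensional packing-covering record}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, by hand, of the theorem of Ahrend and Dutour Sikiri\'c
that a compressed copy of $\Di_5^+$ has packing-covering constant
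$9/\sqrt{40}$, less than that of every five-dimensional lattice.
One averaging inequality replaces the determination of the Vorono\u{\i} cell
and the computer enumeration of its vertices. The same inequality gives the
covering radii of their record covering and packing-covering in dimension six.
\end{abstract}

\maketitle

\section{Introduction}

In 2026 Ahrend and Dutour Sikiri\'c \cite{AD} found a periodic subset of
$\R^5$ that is a better packing-covering than any lattice. It is one of the
sets
\[
  \Di_d^+(\alpha)
  =
  \left\{ (x_1,\dots,x_{d-1},\alpha x_d) :
  x \in \Di_d \cup \left(\tfrac12\one+\Di_d\right) \right\},
  \qquad \alpha>0,
\]
of Cohn, Kumar, and Sch\"urmann \cite{CKS}. Here $\Di_d$ consists of the
integer vectors with even coordinate sum, and $\one=(1,\dots,1)$.
Write $\rho$ and $\mu$ for the packing and covering radii, $\gamma=\mu/\rho$
for their ratio, and $\gamma_5$ for the least value of $\gamma$ on
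five-dimensional lattices.

\begin{theorem}[{\cite[Theorem~1.1]{AD}}]\label{thm:main}
For $X=\Di_5^+\left(\tfrac{2}{\sqrt{15}}\right)$ we have
$\rho(X)^2=\tfrac4{15}$ and $\mu(X)^2=\tfrac{27}{50}$. Hence
$\gamma(X)=\tfrac{9}{\sqrt{40}}=1.423024\ldots<\gamma_5$.
\end{theorem}

The difficulty lies in the covering radius. The proof in \cite{AD}, the only
earlier one known to us, describes the part of the Vorono\u{\i} cell in a
fundamental chamber by twelve inequalities. A computer then examines $792$
subsystems and finds $41$ vertices, whose norms are compared.

We do not determine the Vorono\u{\i} cell. Instead we find the point farthest
from $X$ in each horizontal hyperplane, in three steps.
\begin{itemize}
\item The layers of $X$ are the four cosets of $\Di_4$ in its dual. In
  suitable coordinates $p$, the squared distance to the $j$-th coset is
  $\tfrac12+\tfrac12\|p\|^2-p_j$.
\item Averaging over the cosets and completing a square gives the largest
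  squared distance to $X$ at a given height.
\item This is a convex quadratic function of the distance to the nearest
  layer, so only two heights have to be compared.
\end{itemize}

Section~\ref{sec:problem} contains the definitions and the background.
The proof occupies Sections~\ref{sec:layers}--\ref{sec:covering}. The only
result it quotes is Horv\'ath's value of $\gamma_5$, which is needed, as in
\cite{AD}, for the final comparison. Section~\ref{sec:six} is a further
application, to dimension six, and is not needed for Theorem~\ref{thm:main}.

\section{The packing-covering problem}\label{sec:problem}

For a discrete set $X\subset\R^d$ put $\dist(y,X)=\inf_{x\in X}\|y-x\|$,
with the Euclidean norm, and
\[
  \rho(X)=\dfrac12\inf_{x\neq x'\in X}\|x-x'\|,
  \qquad
  \mu(X)=\sup_{y\in\R^d}\dist(y,X),
  \qquad
  \gamma(X)=\dfrac{\mu(X)}{\rho(X)}.
\]
The packing-covering problem asks for the least value of $\gamma$.
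In dimension three a lattice attains it, by a theorem of B\"or\"oczky
\cite{Boroczky}. In dimension five Horv\'ath \cite{Horvath} proved that the
minimum over all \emph{lattices} is
\begin{equation}\label{eq:horvath}
  \gamma_5=\gamma(\Ho_5)=\sqrt{\dfrac32+\dfrac{\sqrt{13}}{6}}=1.4494\ldots;
\end{equation}
this was confirmed by Sch\"urmann and Vallentin \cite{SV}. In dimension six
the lattice case was recently settled by Ahrend and Sch\"urmann \cite{AS},
following Garber's solution of the lattice covering problem \cite{Garber}.

Our tools are classical. Conway and Sloane used the fundamental simplex of an
affine reflection group to study the Vorono\u{\i} cells of root lattices
\cite[Chap.~21]{SPLAG}. They also described five-dimensional packings as
stacks of the four cosets of $\Di_4$, which play symmetric roles \cite{CS}.
Lemma~\ref{lem:average} below is a variant of a standard identity: the
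barycentric mean of the squared distances from a point $x$ to the vertices of
a simplex is $R^2-\|x-c\|^2$, where $c$ and $R$ are the circumcenter and
circumradius; see \cite{Rajan} or \cite[Eq.~(2)]{AS}.

The record parameters, the description by layers, the use of a fundamental
chamber, and the formulas for $\rho$ and $\mu$ proved below all appear in
\cite{AD}. Our contribution is the derivation of the formulas for $\mu$.

\section{Four cosets as layers}\label{sec:layers}

For $n\geq4$ define $C_j=v_j+\Di_n\subset\R^n$, where
\[
  v_0=0,\qquad v_1=\tfrac12\one,\qquad v_2=e_1,\qquad v_3=\tfrac12\one-e_n.
\]
Thus $C_0,C_2$ partition $\Z^n$, and $C_1,C_3$ partition
$(\tfrac12+\Z)^n$, in both cases according to the coordinate sum modulo $2$.

Throughout, $\tau=\alpha^2$. Take $n=4$. Sorting the points of
$X_\tau=\Di_5^+(\alpha)$ by their last coordinate gives
\begin{equation}\label{eq:layers}
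  X_\tau=\bigcup_{j=0}^3 C_j\times\alpha\left(\tfrac j2+2\Z\right).
\end{equation}

\begin{lemma}\label{lem:packing}
We have $4\rho(X_\tau)^2=\min\left\{4\tau,\,2,\,1+\tfrac\tau4\right\}$.
\end{lemma}

\begin{proof}
Let $(x,h)$ and $(x',h')$ be distinct points of $X_\tau$. If $x=x'$, then
$|h-h'|\geq2\alpha$. If $x\neq x'$ lie in the same coset, then
$\|x-x'\|^2\geq2$. If they lie in different cosets, then $x-x'$ is a nonzero
vector of $\Z^4\cup(\tfrac12+\Z)^4$, so $\|x-x'\|^2\geq1$, and moreover
$|h-h'|\geq\tfrac\alpha2$. The three bounds are attained by the origin
together with $(0,2\alpha)$, $(e_1+e_2,0)$, and $(v_1,\tfrac\alpha2)$.
\end{proof}

\section{The fundamental simplex}\label{sec:simplex}

The distances to all four cosets can be read off in the simplex
\[
  S_n=\{x\in\R^n : x_1\geq\dots\geq x_{n-1}\geq|x_n|,\ x_1+x_2\leq1\}.
\]
This is standard; we include the argument.

\begin{lemma}\label{lem:fold}
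Every point of $\R^n$ can be moved into $S_n$ by an isometry preserving each
$C_j$. For $x\in S_n$ we have $\dist(x,C_j)=\|x-v_j\|$.
\end{lemma}

\begin{proof}
Each $C_j$ is preserved by translations in $\Di_n$, by permutations of the
coordinates, and by changing two signs. Given $x$, translate so that $0$ is a
nearest point of $\Di_n$. Then use permutations and pairs of sign changes to
obtain $x_1\geq\dots\geq x_{n-1}\geq|x_n|$. Since $\|x\|\leq\|x-e_1-e_2\|$,
we also have $x_1+x_2\leq1$.

For the second claim we may assume, by continuity, that $x$ is interior to
$S_n$. The reflections in the walls $x_i=x_{i+1}$, $x_{n-1}=-x_n$, and
$x_1+x_2=1$ of $S_n$ are composed of the maps above, so they preserve $C_j$.
A point of $C_j$ outside $S_n$ is strictly separated from $x$ by a wall, and
its mirror image in that wall is closer to $x$. Hence a nearest point lies in
$S_n$. But $S_n\subset[0,1]\times[0,\tfrac12]^{n-2}\times[-\tfrac12,\tfrac12]$,
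and $v_j$ is the only point of $C_j$ in this box.
\end{proof}

On $\R^4$ introduce the affine coordinates $p=(p_0,p_1,p_2,p_3)$ given by
\begin{equation}\label{eq:p}
  p_0=1-x_1-x_2,\qquad p_1=x_3+x_4,\qquad p_2=x_1-x_2,\qquad p_3=x_3-x_4.
\end{equation}
Their sum is $1-2(x_2-x_3)$. Therefore
\begin{equation}\label{eq:simplex}
  x\in S_4
  \quad\Longleftrightarrow\quad
  p_0,p_1,p_2,p_3\geq0 \text{ and } p_0+p_1+p_2+p_3\leq1.
\end{equation}
Expanding the squares gives $\tfrac12+\tfrac12\|p\|^2=\|x\|^2+p_0$ and
$\|x-v_j\|^2=\|x\|^2+p_0-p_j$. Hence
\begin{equation}\label{eq:dist}
  \|x-v_j\|^2=\tfrac12+\tfrac12\|p\|^2-p_j,\qquad j=0,1,2,3.
\end{equation}

\section{Computing the covering radius}\label{sec:covering}

\begin{lemma}\label{lem:average}
Let $p,b\in\R^k$. Suppose that the entries of $p$ are nonnegative with sum at
most $w$, and that some entry of $b$ is zero. Then
\[
  \tfrac12\|p\|^2+w\min_j\,(b_j-p_j)\leq\tfrac12\|b\|^2.
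\]
\end{lemma}

\begin{proof}
Call the minimum $m$. Since some $b_j$ vanishes, $m\leq0$, and so
$wm\leq\sum_jp_jm\leq\sum_jp_j(b_j-p_j)$. The left-hand side is therefore at
most
\[
  \sum_jp_jb_j-\tfrac12\|p\|^2=\tfrac12\|b\|^2-\tfrac12\|p-b\|^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:covering}
For $0<\tau\leq\tfrac23$ we have
\[
  \mu(X_\tau)^2=\dfrac12+
  \max\left\{\dfrac{9\tau^2}{16},\ \dfrac{\tau}{16}+\dfrac{\tau^2}{4}\right\}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:fold} it suffices to consider points $y=(x,\alpha z)$ with
$x\in S_4$. Fix $z$ and put $s=\dist(z,\tfrac12\Z)\in[0,\tfrac14]$.
The distances from $z$ to the four sets $\tfrac j2+2\Z$ are, in some order,
$s$, $\tfrac12-s$, $\tfrac12+s$, and $1-s$. Hence
$\tau\dist(z,\tfrac j2+2\Z)^2=\tau s^2+b_j$, where $b$ is a permutation of
\[
  \tau\left(0,\ \tfrac14-s,\ \tfrac14+s,\ 1-2s\right).
\]
By \eqref{eq:layers}, Lemma~\ref{lem:fold}, and \eqref{eq:dist}, followed by
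Lemma~\ref{lem:average} with $w=1$,
\[
  \dist(y,X_\tau)^2
  =\tfrac12+\tau s^2+\tfrac12\|p\|^2+\min_j\,(b_j-p_j)
  \leq\tfrac12+\tau s^2+\tfrac12\|b\|^2.
\]
Equality holds for $p=b$. By \eqref{eq:simplex} this is a point of $S_4$,
because the $b_j$ are nonnegative and their sum is
$\tau(\tfrac32-2s)\leq1$. So the largest squared distance to $X_\tau$ at
height $\alpha z$ is exactly
\[
  f(s)=\dfrac12+\tau s^2+\dfrac{\tau^2}{2}
  \left(\left(\tfrac14-s\right)^2+\left(\tfrac14+s\right)^2+(1-2s)^2\right).
\]
As $f$ is convex, its maximum on $[0,\tfrac14]$ is the larger of
$f(0)=\tfrac12+\tfrac{9\tau^2}{16}$ and
$f(\tfrac14)=\tfrac12+\tfrac{\tau}{16}+\tfrac{\tau^2}{4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\tau=\tfrac4{15}$, Lemmas~\ref{lem:packing} and~\ref{lem:covering} give
\[
  4\rho^2=\min\left\{\tfrac{16}{15},2,\tfrac{16}{15}\right\}=\tfrac{16}{15},
  \qquad
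  \mu^2=\tfrac12+\max\left\{\tfrac{36}{900},\tfrac{31}{900}\right\}
  =\tfrac{27}{50}.
\]
Thus $\gamma^2=\tfrac{81}{40}$. Since $\sqrt{13}>\tfrac72$,
equation~\eqref{eq:horvath} gives $\gamma_5^2>\tfrac{25}{12}>\tfrac{81}{40}$.
\end{proof}

\begin{remark}
The choice $z=0$, $p=b=\tfrac1{15}(0,1,4,1)$ gives the deep hole
$\tfrac1{30}(19,11,2,0,0)$ of $X$. Lemmas~\ref{lem:packing}
and~\ref{lem:covering} recover the first three rows of \cite[Table~3]{AD}.
The vertex enumeration there yields more: it also covers $\tau>\tfrac23$ and
leads to the second moment of the cell.
\end{remark}

\section{The records in dimension six}\label{sec:six}

Now let $n=5$ and $0\leq g\leq\tfrac12$. The six-dimensional sets of
\cite{AD} are
\[
  Y=\Di_6^+(g;\alpha)=\bigcup_{j=0}^3C_j\times\alpha(a_j+2\Z),
  \qquad (a_0,a_1,a_2,a_3)=(0,g,1,1+g).
\]
The following formula is obtained by computer in \cite[Section~7]{AD}, near
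two numerical optima. We prove it on an explicit region.

\begin{theorem}\label{thm:six}
If $\tfrac{1}{4(1-g^2)}\leq\tau\leq\tfrac13$, then
\[
  \mu(Y)^2=\dfrac9{16}+\dfrac{g^2}{2}\tau+\left(g^4+2g^2-2g+1\right)\tau^2.
\]
\end{theorem}

\begin{proof}
For $x\in\R^5$ put $u=x_3$, and let $p$ be the coordinates \eqref{eq:p} of
$(x_1,x_2,x_4,x_5)$. Then $x\in S_5$ if and only if
\begin{equation}\label{eq:simplex5}
  p_0,p_1,p_2,p_3\geq0,\qquad p_0+p_2\leq1-2u,\qquad p_1+p_3\leq2u.
\end{equation}
As before, it suffices to consider $y=(x,\alpha z)$ with $x\in S_5$. Put
$s=\dist(z,\Z)$ and $t=\dist(z,g+\Z)$. The distances from $z$ to $a_j+2\Z$
are $s$ and $1-s$ for the two even $j$, and $t$ and $1-t$ for the two odd $j$.
By Lemma~\ref{lem:fold} and \eqref{eq:dist} we have
$\dist(y,Y)^2=\min\{Q_0,Q_1\}$, where
\begin{align*}
  Q_0&=\tfrac12+\tfrac12\|p\|^2+u^2+\tau s^2+\min_{j=0,2}(b_j-p_j),
  &\{b_0,b_2\}&=\{0,\tau(1-2s)\},\\
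  Q_1&=\tfrac12+\tfrac12\|p\|^2+(\tfrac12-u)^2+\tau t^2+\min_{j=1,3}(b_j-p_j),
  &\{b_1,b_3\}&=\{0,\tau(1-2t)\}.
\end{align*}
The weights $1-2u$ and $2u$ are nonnegative by \eqref{eq:simplex5}. Apply
Lemma~\ref{lem:average} to the even indices with $w=1-2u$ and to the odd
indices with $w=2u$. With $c=\tfrac14+\tau(t^2-s^2)$ this gives
\[
  \dist(y,Y)^2\leq(1-2u)Q_0+2uQ_1
  \leq\tfrac12+\tfrac12\|b\|^2+\tau s^2+2uc-u^2.
\]
Since $2uc-u^2\leq c^2$, the right-hand side is at most
\[
  F(s,t)=\dfrac9{16}+\dfrac\tau2\left(s^2+t^2\right)
  +\dfrac{\tau^2}{2}\left((1-2s)^2+(1-2t)^2+2(t^2-s^2)^2\right).
\]
Between consecutive points of $\tfrac12\Z\cup(g+\tfrac12\Z)$, both $s$ and $t$
are affine in $z$ with slope $\pm1$. There $t^2-s^2$ is affine too, so $F$ is
convex in $z$. At the points themselves, $\{s,t\}$ is $\{0,g\}$ or
$\{\tfrac12,\tfrac12-g\}$. Now $F$ is symmetric, and
\[
  F(0,g)-F\left(\tfrac12,\tfrac12-g\right)
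  =\tau(1-2g)\left(\tau(1-g^2)-\tfrac14\right)\geq0.
\]
Hence $\mu(Y)^2\leq F(0,g)$, which is the stated value.

For the reverse inequality take $z=0$, $p=b$, and $u=c=\tfrac14+\tau g^2$.
Conditions \eqref{eq:simplex5} hold because $\tau(1+2g^2)\leq\tfrac12$ and
$\tau(1-2g)\leq\tfrac12$. At this point $Q_0=Q_1=F(0,g)$.
\end{proof}

\begin{remark}
The record covering and the record packing-covering in \cite[Table~4]{AD} have
$(g,\tau)=(0.2531\ldots,0.2744\ldots)$ and $(0.3855\ldots,0.3245\ldots)$.
For these values of $g$, the number $\tfrac1{4(1-g^2)}$ is less than $0.27$
and $0.30$, respectively. So Theorem~\ref{thm:six} applies to both.
\end{remark}

\section*{Open questions}

We have not treated the quantizers of \cite{AD}, nor its two records in
dimension seven. For the latter, two horizontal coordinates remain after
\eqref{eq:p} has been introduced, where Section~\ref{sec:six} had only one.

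\begin{question}
Does a similar averaging argument determine the covering radius of
$\Di_7^+(\alpha)$ at the two record parameters?
\end{question}

\section*{Tool and computational resource disclosure}

The arguments and the text were produced by an AI model, Anthropic's Claude.
No step of the proofs given here relies on running a program.

\end{document}
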